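\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{\mathsf{Rep}}
\DeclareMathOperator{\fprep}{\mathsf{fprep}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\Lan}{Lan}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\intresdim}{int\mbox{-}res\mbox{-}dim}
\DeclareMathOperator{\intresgldim}{int\mbox{-}res\mbox{-}gl{.}dim}
\newcommand{\I}{\mathbb{I}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
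\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}
\title[Preservation of interval resolutions]{An exact criterion for the preservation\\ of interval resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aoki and Tada proved that induction from an aligned interior system of a poset preserves interval covers and interval resolutions. We replace alignment by a strictly weaker combinatorial condition, which we call the fence condition. It is sufficient over arbitrary posets, and it is also necessary for finite interior systems of finite posets or of upper-semilattices.

More generally, we prove that an order-preserving map between arbitrary posets satisfies the fence condition if and only if its left Kan extension sends finitely generated interval modules to interval-decomposable modules. In particular, this property is independent of the base field. We also show that alignment is the product-stable form of the fence condition, and that deciding whether induction preserves interval covers is coNP-complete, even for a fixed interior system with four elements.
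\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
One-parameter persistent homology rests on the decomposition of persistence modules into interval modules. Over a general poset such a decomposition need not exist, and one approximates a module by interval-decomposable ones instead. This leads to interval covers and interval resolutions \cite{AENY,BBH1,AET}. Since a poset can have very many intervals, it is useful to know when these invariants can be computed over a smaller poset.

Galois connections give a setting for this question. A full subposet $Q\subseteq P$ is an \emph{interior system} if the floor $\lfloor a\rfloor_Q:=\max\{x\in Q\mid x\leq a\}$ exists for every $a\in P$. The induction functor is then the pullback along the floor function, and it has a left adjoint, the contraction functor:
\[
\Cont_Q\dashv\Ind_Q\colon \Rep P\rightleftarrows\Rep Q.
\]
Aoki and Tada call $Q$ \emph{aligned} if $\{a\in P\mid\lfloor a\rfloor_Q\leq x\}$ is filtered for every $x\in Q$. The following results are known.
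\begin{itemize}
\item If $Q$ is aligned, then $\Ind_Q$ preserves interval covers and interval resolutions \cite[Theorem 4.10]{AT}.
\item Induction from a finite aligned subgrid of a finite product of chains preserves interval approximations \cite[Proposition B]{BDHS}. Contraction functors were introduced in this setting in \cite{BBH2}.
\item Without alignment, $\Cont_Q$ preserves interval-decomposability in some cases and fails to do so in others \cite[Remark 4.8]{AT}.
\end{itemize}

The purpose of this paper is to find the exact hypothesis. We work with an arbitrary order-preserving map $f\colon P\to Q$, the floor function being the main example. Consider a fence (a zigzag) $C\subseteq P$ with ends $a$ and $b$. Suppose that each of $f(a)$ and $f(b)$ is minimal or maximal in $f(C)$ and is attained only once on $C$. The \emph{fence condition} (Definition~\ref{def:fence}) requires, for every such $C$ and every downset $D\subseteq Q$, that
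\[
f(a),f(b)\text{ are connected in }f(C)^{\up}\cap D
\quad\Longrightarrow\quad
a,b\text{ are connected in }C^{\up}\cap f^{-1}(D).
\]

Our main result, Theorem~\ref{thm:main}, says that $f$ satisfies the fence condition if and only if $\Lan_f$ sends finitely generated interval modules to interval-decomposable modules, and if and only if $f^*$ preserves the corresponding relative epimorphisms. Nothing is assumed about the posets, the map or the field. In Theorem~\ref{thm:ind} we deduce all conclusions of \cite[Theorem 4.10]{AT} from the fence condition. We also prove the converse under finiteness assumptions which hold, for instance, if $Q$ is finite and $P$ is finite or an upper-semilattice. Every non-empty poset $Q$ occurs as a non-aligned interior system satisfying the fence condition (Example~\ref{ex:fence}).

The passage from interval-decomposability of $\Cont_Q\I_T$ to resolutions is the adjunction argument of \cite{AT,BDHS}. The new difficulty is the decomposability itself. Under alignment, $\Cont_Q\I_T$ has dimension at most one at each point, whereas under the fence condition its dimensions are unbounded. We show that a minimal left approximation of this module by interval modules is an isomorphism, by proving that certain linear relations are generated by two-term relations. The treatment of morphisms through connected components follows \cite{BBH1}. The intervals $S_i$ in Section~\ref{subsec:relations} are modeled on the irreducible morphisms of \cite[Proposition 6.8]{BBH2}, and the separate treatment of inclusions and quotients is related to the Reedy structure of \cite{Aok}. Lemma~\ref{lem:connected} can be viewed as a form of the elder rule for zero-dimensional homology; see \cite{AK,BBS} for other forms.

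In the last section we compare the two conditions. An interior system of a connected poset is aligned exactly when all its products with other posets satisfy the fence condition (Proposition~\ref{prop:product}). Alignment can be tested in polynomial time, but no exact criterion can be, unless $\mathrm{P}=\mathrm{NP}$ (Proposition~\ref{prop:conp}).

\medskip\noindent
{\bf Notation.}
We fix a field $k$. For a subset $X$ of a poset, $X^{\up}$ and $X^{\dn}$ are the upset and the downset generated by $X$. Connectedness refers to the comparability graph of $X$, and connected sets are non-empty. We write $\pi_0X$ for the set of components, $[u]$ for the component of $u$, and $k[\pi_0X]$ for the vector space with basis $\pi_0X$. A function on $X$ is \emph{locally constant} if it is constant on each component.

\section{Preliminaries}

\subsection{Persistence modules}
Let $\Rep P$ be the category of functors from a poset $P$ to $k$-vector spaces, and $\fprep P$ its full subcategory of finitely presentable objects. For a convex subset $S\subseteq P$, the module $\I_S$ is $k$ on $S$ and zero elsewhere, with identity maps inside $S$. An \emph{interval} is a connected convex subset, and a module is \emph{interval-decomposable} if it is isomorphic to a direct sum of modules $\I_S$ for intervals $S$. A subset $S$ is \emph{finitely generated} if $S\subseteq A^{\up}$ for a finite $A\subseteq S$. For convex $S$, this means that $\I_S$ is finitely generated.

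We write $S'\trianglelefteq S$ if $S'$ is a downset of the poset $S$. The quotients of $\I_S$ are the $\I_{S'}$ with $S'\trianglelefteq S$, and its submodules correspond to the upsets of $S$. An interval module has endomorphism ring $k$. Hence an epimorphism between interval modules is a scalar multiple of a canonical projection. Also, by the Krull--Schmidt theorem, a direct summand of a finite direct sum of interval modules is interval-decomposable.

We use the conventions of \cite{AT} for resolutions. Let $\mathscr{I}_P\subseteq\fprep P$ consist of the interval-decomposable objects. An \emph{interval approximation} of $M\in\fprep P$ is a morphism $V\to M$ with $V\in\mathscr{I}_P$ through which every morphism from an object of $\mathscr{I}_P$ to $M$ factors. It is an \emph{interval cover} if it is also right minimal. An \emph{interval resolution} is obtained by taking interval covers of $M$ and of the successive kernels, all within $\fprep P$. Its length is $\intresdim M$. When all objects have interval resolutions, $\intresgldim P$ is the supremum of these lengths.

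Over infinite posets interval covers need not exist, so we also use the following notion. A morphism $\varphi$ in $\Rep P$ is an \emph{interval epimorphism} if $\Hom(\I_T,\varphi)$ is surjective for every finitely generated interval $T$.

\subsection{Kan extensions along order-preserving maps}
From now on $f\colon P\to Q$ is an order-preserving map. For $X\subseteq P$ and $D\subseteq Q$, put
\[
X_D:=X\cap f^{-1}(D)\quad\text{and}\quad X^{\up}_D:=X^{\up}\cap f^{-1}(D).
\]
The pullback $f^*\colon\Rep Q\to\Rep P$ has a left adjoint $\Lan_f$, whose value at $x\in Q$ is the colimit over $f^{-1}(x^{\dn})$. It is right exact and sends $\I_{a^{\up}}$ to $\I_{f(a)^{\up}}$, so it preserves finite generation and finite presentability.

Let $T\subseteq P$ be a finitely generated interval, and put $U:=T^{\up}$ and $M:=\Lan_f\I_T$. For a downset $D\subseteq Q$, every component of $U_D$ meets the finite set $\min T$. Thus there are finitely many components.

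\begin{lemma}\label{lem:lan}
With this notation, the following hold.
\begin{enumerate}[\rm (1)]
\item $M(x)$ is the quotient of $k[\pi_0U_{x^{\dn}}]$ by the span of the components not contained in $T$. The structure maps are induced by inclusions.
\item Let $S$ be an upset of a downset $D\subseteq Q$. Sending $\psi$ to the function $u\mapsto\psi(f(u))([u])$ identifies $\Hom(M,\I_S)$ with the space of locally constant functions $U_D\to k$ that vanish outside $T_S$.
\item If a component $K$ of $U_D$ lies in $T_S$, then its indicator function corresponds to a morphism whose image is the interval module of $f(K)^{\up}\cap D$.
\end{enumerate}
\end{lemma}

\begin{proof}
The colimit $M(x)$ has generators $[u]$ for $u\in U_{x^{\dn}}$, with relations $[u]=[u']$ for $u\leq u'$ and $[u]=0$ for $u\notin T$. This is (1). We have $\Hom(M,\I_S)\cong\Hom(\I_T,\I_{f^{-1}(S)})$. An element of the right-hand side is a family of scalars on $T_S$, and naturality says that its extension by zero to $U_D$ is locally constant. This is (2), and (3) follows from (1) and (2).
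\end{proof}

\section{The fence condition}

A \emph{fence} in $P$ is a set $\{c_0,\ldots,c_n\}$ of $n+1\geq2$ elements such that $c_i$ and $c_j$ are comparable exactly when $|i-j|\leq1$. Its \emph{ends} are $c_0$ and $c_n$.

\begin{definition}\label{def:fence}
An element $a$ of a finite set $C\subseteq P$ is \emph{low} in $C$ if $f(c)\nleq f(a)$ for all $c\in C\setminus\{a\}$. It is \emph{high} in $C$ if $f(a)\nleq f(c)$ for all such $c$. It is \emph{exposed} if it is low or high. We say that $f$ satisfies the \emph{fence condition} if the following holds.
\begin{enumerate}
\item[(F)] Let $C\subseteq P$ be a fence whose ends $a,b$ are exposed, and let $D\subseteq Q$ be a downset. If $f(a)$ and $f(b)$ lie in one component of $f(C)^{\up}\cap D$, then $a$ and $b$ lie in one component of $C^{\up}_D$.
\end{enumerate}
An interior system satisfies (F) if its floor function does.
\end{definition}

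It is convenient to express this with two graphs on the vertex set $f^{-1}(D)$. Distinct elements $c,c'$ are adjacent in $\Gamma_D$ if $f(c)$ and $f(c')$ have an upper bound in $D$. They are adjacent in $\Delta_D$ if $c$ and $c'$ have an upper bound in $f^{-1}(D)$. For any $C\subseteq P$, two elements $a,b\in C_D$ lie in one component of $C^{\up}_D$ if and only if they are joined by a $\Delta_D$-path in $C$. To see this, choose an element of $C$ below each term of a connecting sequence. In the same way, $f(a)$ and $f(b)$ lie in one component of $f(C)^{\up}\cap D$ if and only if $a$ and $b$ are joined by a $\Gamma_D$-path in $C$.

\begin{example}\label{ex:fence}
\begin{enumerate}[\rm (1)]
\item An aligned interior system has $\Gamma_D=\Delta_D$ for all $D$, so it satisfies (F).

\item Suppose only that, for each $x\in Q$, any $c,c'\in f^{-1}(x^{\dn})$ with $f(c)\neq f(c')$ have an upper bound in $f^{-1}(x^{\dn})$. Then (F) holds. Indeed, take a shortest $\Gamma_D$-path in $C$ between the ends. Two consecutive vertices with the same image would not be exposed, so neither would be an end, and one could be omitted. Hence the path is a $\Delta_D$-path.

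\item Let $Q$ be any poset, and choose for each $x\in Q$ any poset $F_x$ with a minimum. Order $P=\bigsqcup_xF_x$ by keeping the order of each $F_x$ and placing all of $F_x$ below all of $F_y$ when $x<y$. The minima form an interior system isomorphic to $Q$, which satisfies (F) by (2). It is aligned only when every $F_x$ is filtered.

\item Let $R=\{p,q,y,w\}$ be ordered by $p,q<y<w$. Add an element $p'$ with $p<p'<w$, as in \cite[Remark 4.8]{AT}. The interior system $R$ of this poset violates (F): take the fence $p'<w>q$ and $D=y^{\dn}$.
\end{enumerate}
\end{example}

We now pass from fences to all finite connected sets. Call $c\in C$ \emph{removable} if $C\setminus\{c\}$ is connected. If $C$ is finite and connected with $|C|\geq2$, then the leaves of any spanning tree are removable, so there are at least two removable elements. If there are exactly two, then every spanning tree is a path between them, and so $C$ is a fence with these ends.

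\begin{lemma}\label{lem:connected}
Assume {\rm (F)}. Let $C\subseteq P$ be finite and connected, and let $D\subseteq Q$ be a downset such that $W:=f(C)^{\up}\cap D$ is connected. Then $C^{\up}_D$ has a component $K$ such that $W\subseteq f(K)^{\up}$ and $K$ contains every element of $C_D$ that is exposed in $C$.
\end{lemma}

\begin{proof}
Write $\Gamma=\Gamma_D$ and $\Delta=\Delta_D$. An exposed element stays exposed in any subset containing it. If $c\in C_D$ is not low, then some $c'\in C\setminus\{c\}$ has $f(c')\leq f(c)$, and $c'$ can replace $c$ in any $\Gamma$-walk. We prove two claims by induction on $|C|$, without assuming that $W$ is connected.

\smallskip\noindent
\emph{Claim 1. If exposed elements $a\neq b$ are joined by a $\Gamma$-path $\gamma$ in $C$, then they are joined by a $\Delta$-path in $C$.}

If a removable element other than $a,b$ is off $\gamma$ or is not low, delete it and use induction. Otherwise all removable elements lie on $\gamma$ and are exposed. They cut $\gamma$ into segments, and it suffices to join the ends $u,v$ of each segment by a $\Delta$-path. Both $u$ and $v$ are exposed. If there is a removable element other than $u,v$, then it is off this segment, and we delete it and use induction. If there is none, then $C$ is a fence with ends $u,v$, and (F) applies.

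\smallskip\noindent
\emph{Claim 2. Let $x\in D$. If an exposed element $a$ is joined by a $\Gamma$-path $\gamma$ in $C$ to an element of $C_{x^{\dn}}$, then it is joined by a $\Delta$-path in $C$ to some element of $C_{x^{\dn}}$.}

We may assume $|C|\geq2$. As before, induction reduces us to the case where every removable element other than $a$ lies on $\gamma$ and is low. Take two removable elements $b',b$, occurring in this order on $\gamma$. Then $b\neq a$, and Claim 1 joins $a$ to $b$ by a $\Delta$-path. The part of $\gamma$ starting at $b$ lies in $C\setminus\{b'\}$, so induction applies to $b$ and this set.

\smallskip
Now let $W$ be connected, so that $C_D$ is connected in $\Gamma$. If $C_D$ contains an exposed element, its component in $C^{\up}_D$ has the required properties by the two claims. Otherwise take a minimal connected $C'\subseteq C$ with $W\subseteq f(C')^{\up}$. Let $a$ be a removable element of $C'$, or its only element. By minimality, some $x\in W$ has $C'_{x^{\dn}}=\{a\}$. Thus $a\in C'_D$ is low in $C'$. Apply the first case to $C'$, and let $K$ be the component of $C^{\up}_D$ containing the resulting component.
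\end{proof}

\section{Kan extensions of interval modules}

The main result is as follows.

\begin{theorem}\label{thm:main}
For an order-preserving map $f\colon P\to Q$ between arbitrary posets, the following conditions are equivalent.
\begin{enumerate}[\rm (a)]
\item $f$ satisfies the fence condition.
\item $\Lan_f\I_T$ is interval-decomposable for every finitely generated interval $T\subseteq P$.
\item $f^*$ preserves interval epimorphisms.
\end{enumerate}
In particular, {\rm (b)} and {\rm (c)} do not depend on the field $k$.
\end{theorem}

The equivalence of (b) and (c) is formal. Let $M=\Lan_f\I_T$, so that $M$ is finitely generated and $\Hom(\I_T,f^*(-))\cong\Hom(M,-)$. This gives (b)$\Rightarrow$(c). Conversely, the sum $V\to M$ of all morphisms from finitely generated interval modules to $M$ is an interval epimorphism. Under (c), $\id_M$ lifts to $V$. Hence $M$ is a summand of a finite subsum of $V$, and (b) follows.

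We prove (b)$\Rightarrow$(a) in Section~\ref{subsec:nec}, and (a)$\Rightarrow$(b) in Sections~\ref{subsec:relations} and~\ref{subsec:suff}.

\subsection{Proof of necessity}\label{subsec:nec}
For later use, we assume here only the following part of (b).
\begin{enumerate}
\item[(b$'$)] $\Lan_f\I_T$ is interval-decomposable for every interval $T=B^{\up}\setminus J^{\up}$ with $B\subseteq P$ and $J\subseteq B^{\up}$ finite.
\end{enumerate}

\begin{lemma}\label{lem:section}
Assume {\rm (b$'$)}. Let $B\subseteq P$ be finite and connected, put $U=B^{\up}$, and let $J\subseteq U$ be finite with $f(J)\cap f(B)^{\dn}=\emptyset$. Put
\[
W^{\circ}:=\{x\in f(B)^{\up}\mid f(e)\leq x\text{ for at most one }e\in J\}.
\]
Then there are elements $s(x)\in k[\pi_0U_{x^{\dn}}]$ for $x\in W^{\circ}$, compatible with the maps induced by $x\leq y$ and with coefficient sum $1$, such that $s(x)=[e]$ whenever $e\in J$ and $f(e)\leq x$.
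\end{lemma}

\begin{proof}
The set $T=U\setminus J^{\up}$ is an interval containing $B$. Put $M=\Lan_f\I_T$, $E=Q\setminus f(J)^{\up}$ and $S=f(B)^{\up}\cap E$. The set $U_E$ is connected and contained in $T$. By Lemma~\ref{lem:lan}, $\Hom(M,\I_E)$ is spanned by the coefficient sum $\varepsilon$, whose image is $\I_S$. Hence $\varepsilon$ factors through the projection $\pi$ onto one summand $\I_{S_0}$ of an interval decomposition of $M$.

Suppose that some $y\in S_0$ lies above $f(e)$ with $e\in J$. Choose $c\in B$ with $c\leq e$. At $f(c)$ we have $\varepsilon([c])=1$, so $\pi([c])\neq0$. Then $\pi([c])\neq0$ at $y$ as well, although $[c]=[e]=0$ in $M(y)$. This contradiction shows that $S_0\subseteq S$. Thus the epimorphism $\I_{S_0}\to\I_S$ is invertible, and $\varepsilon\colon M\to\I_S$ has a section.

This section defines $s(x)$ for $x\in S$. For $y\in W^{\circ}\setminus S$, put $s(y)=[e]$ for the unique $e\in J$ with $f(e)\leq y$. Here $M(y)=k[\pi_0U_{y^{\dn}}]/k[e]$. If $x\in S$ and $x\leq y$, then $s(x)$ maps to zero in $M(y)$. Its image in $k[\pi_0U_{y^{\dn}}]$ is therefore a multiple of $[e]$ with coefficient sum $1$, which is $s(y)$.
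\end{proof}

\begin{proposition}\label{prop:nec}
Condition {\rm (b$'$)} implies the fence condition.
\end{proposition}

\begin{proof}
Let $C=\{a=c_0,\ldots,c_n=b\}$ and $D$ satisfy the hypothesis of (F). We may assume $n\geq2$. Let $J$ be the set of high ends, and put $B=C\setminus J$. A high end lies above its neighbor, so $U:=B^{\up}=C^{\up}$. Take $W^{\circ}$ and $s$ from Lemma~\ref{lem:section}.

We have $s(f(a))=[a]$. This is part of the lemma if $a$ is high, and if $a$ is low it holds because $U_{f(a)^{\dn}}$ is connected. Likewise $s(f(b))=[b]$. The image of $s(x)$ in $k[\pi_0U_D]$ is locally constant on $W^{\circ}\cap D$. Thus
\begin{equation}\label{eq:easy}
[f(a)]=[f(b)]\text{ in }\pi_0(W^{\circ}\cap D)\quad\Longrightarrow\quad[a]=[b]\text{ in }\pi_0U_D.
\end{equation}
This finishes the proof unless $J=\{a,b\}$ and some $w\in D$ lies above both $f(a)$ and $f(b)$. In that case we may replace $D$ by $w^{\dn}$.

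For $c\in B_D$, call its component in $U_D$ its \emph{color}, and call the component of $f(c)$ in $W^{\circ}\cap D$ its \emph{type}. Call $c$ \emph{active} if $c\leq e$ for some $e\in U_D$ with $f(e)\notin f(B)^{\dn}$. Suppose that $[a]\neq[b]$ in $\pi_0U_D$. Then $c_1$ and $c_{n-1}$ are active and have different colors, and they have different types by \eqref{eq:easy}. Choose a minimal connected $B'\subseteq B$ that contains active elements of two different colors and elements of two different types.

Let $c\in B'$ be active, with witness $e$. Apply Lemma~\ref{lem:section} to $B'$ and $\{e\}$, obtaining a family $s'$. For each $d\in B'_D$, the element $s'(f(d))$ maps to $s'(w)=[e]$. Hence the component of $c$ in $(B')^{\up}_D$ contains some $d'\in B'$ with $f(d')\leq f(d)$, and $d'$ has the type of $d$. So the $\Delta_D$-component of $c$ in $B'$ contains elements of every type occurring in $B'$.

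At least two types occur. Therefore, for each of them, this component has a $\Delta_D$-edge from an element $d$ of that type to an element of another type. An upper bound $u\in U_D$ of these two elements has $f(u)\notin W^{\circ}$. Thus $f(u)\geq f(a)$, so $f(u)\notin f(B)^{\dn}$, and $d$ is active.

It follows that $B'$ contains four active elements realizing all combinations of two colors and two types. After deleting a removable element of $B'$, at least three of them remain, and they still have two colors and two types. This contradicts the minimality of $B'$.
\end{proof}

\subsection{Two-term relations}\label{subsec:relations}
In this subsection and the next, assume (F). Fix a finitely generated interval $T\subseteq P$, and put
\[
A:=\min T,\qquad U:=T^{\up},\qquad M:=\Lan_f\I_T.
\]
We identify a morphism $M\to\I_S$ with a function on $U_{S^{\dn}}$, as in Lemma~\ref{lem:lan}.

Let $S\subseteq Q$ be a finitely generated interval. Then $S^-:=S^{\dn}\setminus S$ is a downset. A connected set $K\subseteq f^{-1}(S)$ is \emph{$S$-full} if $S\subseteq f(K)^{\up}$. Let $U(S)$ be the union of the $S$-full subsets of $U$.

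\begin{lemma}\label{lem:full}
If $Z\subseteq P\setminus f^{-1}(S^-)$ is connected and $S\subseteq f(Z)^{\up}$, then $Z^{\up}$ contains an $S$-full set.
\end{lemma}

\begin{proof}
Choose a finite connected $C\subseteq Z$ with $S\subseteq f(C)^{\up}$. Then $f(C)^{\up}\cap S^{\dn}=S$, and Lemma~\ref{lem:connected} applies with $D=S^{\dn}$.
\end{proof}

Let $z_1,\ldots,z_m\in S^{\up}\setminus S$ be elements no two of which have a common lower bound in $S^{\up}\setminus S$. For $I\subseteq\{1,\ldots,m\}$, put
\[
D_I:=S^{\dn}\cup\bigcup_{i\in I}z_i^{\dn},\qquad S_I:=D_I\setminus S^-,\qquad
\Phi_I:=\{\psi|_{U(S)}\mid\psi\in\Hom(M,\I_{S_I})\}.
\]
Then $S_I$ is an interval, $S_I^{\dn}=D_I$ and $S\trianglelefteq S_I$. In subscripts we write $i$ for $\{i\}$ and $ij$ for $\{i,j\}$.

\begin{proposition}\label{prop:relations}
If $\phi_i\in\Phi_i$ and $\sum_{i=1}^m\phi_i=0$, then there are $\phi_{ij}=-\phi_{ji}\in\Phi_{ij}$ for $i\neq j$ such that $\phi_i=\sum_{j\neq i}\phi_{ij}$ for all $i$.
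\end{proposition}

\begin{proof}
Define upsets
\[
X:=(A\setminus f^{-1}(S^-))^{\up},\qquad N:=(U\setminus T)\cup(A\cap f^{-1}(S^-))^{\up},
\]
and write $X_I:=X_{D_I}$. Then $X$ is disjoint from $f^{-1}(S^-)$, and $U\setminus X\subseteq N$. The morphisms $M\to\I_{S_I}$ are the locally constant functions on $U_{D_I}$ vanishing on $N$. Since $X$ and $N$ are upsets, these are exactly the extensions by zero of the locally constant functions on $X_I$ vanishing on $N$.

Let $\cK$ be the finite set of $S$-full components of $X_{\emptyset}$. An $S$-full subset of $U$ either meets $N$ or lies in a member of $\cK$. So we may regard $\Phi_I$ as a space of functions on $\cK$. It consists of the functions that agree on members lying in one component of $X_I$, and vanish on members whose component in $X_I$ meets $N$. We will also use the following fact:
\begin{equation}\label{eq:W}
\text{if $C\subseteq X$ and $S\subseteq f(C)^{\up}$, then $f(C)^{\up}\cap D_I$ is connected.}
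\end{equation}
Indeed, this set contains $S$ and each $z_i$ with $i\in I$, and its other elements lie below these $z_i$.

For $\cY\subseteq\cK$, let $X^{\cY}$ be obtained from $X$ by deleting the members of $\cK\setminus\cY$. It is an upset of $P$, since these members are downsets of $X$. Put $X^{\cY}_I:=X^{\cY}\cap X_I$. Define a graph $H_i$ on $\cK$ by joining $K\neq K'$ if they lie in one component of $X_i^{\{K,K'\}}$. Two members of $\cY$ lie in one component of $X_i^{\cY}$ if and only if an $H_i$-path in $\cY$ joins them: cut a connecting sequence where it visits members of $\cY$.

Finally, let $L(K)$ be the set of those $i$ for which $K$ is not a component of $X_i$. We call these the \emph{labels} of $K$. Both ends of an edge of $H_i$ have the label $i$.

\smallskip\noindent
\emph{Step 1. Let $i\neq j$, and let $\cZ$ be a component of the graph induced by $H_i\cup H_j$ on $\cY$. The union $\Omega$ of those components of $X_i^{\cY}$ and of $X_j^{\cY}$ that contain a member of $\cZ$ is a component of $X_{ij}^{\cY}$.}

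The set $\Omega$ is connected. Let $u\in\Omega$ be comparable to $u'\in X_{ij}^{\cY}$. We must show that $u'\in\Omega$. By symmetry, assume that $u$ lies in a component $Z$ of $X_i^{\cY}$ containing a member of $\cZ$. If $f(u')\in D_i$, then $u'\in Z$. Otherwise $u<u'$ and $f(u')\in D_j\setminus D_i$.

Choose a finite connected $B\subseteq Z$ with $u\in B$ and $S\subseteq f(B)^{\up}$. Then $u'$ is high in $B\cup\{u'\}$. By \eqref{eq:W} and Lemma~\ref{lem:connected}, the component $Z'$ of $u'$ in $B^{\up}_{D_j}$ satisfies $S\subseteq f(Z')^{\up}$. Lemma~\ref{lem:full} gives an $S$-full subset of $(Z')^{\up}$. This subset lies in $Z'$, and it also lies in $B^{\up}_{D_i}\subseteq Z$. The member of $\cY$ containing it therefore belongs to $\cZ$, and lies in the component of $u'$ in $X_j^{\cY}$. Hence $u'\in\Omega$.

\smallskip
The members of $\cY$ contained in $\Omega$ are exactly those of $\cZ$. Now take $\cY=\cK$. An element of $\Phi_i\cap\Phi_j$ is constant on $\cZ$, and it vanishes there if $\Omega$ meets $N$. Consequently
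\begin{equation}\label{eq:cap}
\Phi_i\cap\Phi_j=\Phi_{ij}.
\end{equation}

\noindent
\emph{Step 2. Let $i,j,r$ be distinct and let $\cY$ be connected in $H_r$. If $K,K'\in\cY$ satisfy $i\in L(K)$ and $j\in L(K')$, then an $(H_i\cup H_j)$-path in $\cY$ joins $K$ to $K'$.}

Since $i\in L(K)$, there is an element $e$ above an element of $K$ with $f(e)\in z_i^{\dn}\cap(S^{\up}\setminus S)$. Choose $e'$ in the same way for $K'$ and $j$. Take a finite connected $B\subseteq X_r^{\cY}$ with $e,e'\in B^{\up}$ and $S\subseteq f(B)^{\up}$. The assumption on $z_1,\ldots,z_m$ gives
\[
f(e)\notin D_r\cup D_j\quad\text{and}\quad f(e')\notin D_r\cup D_i.
\]
Thus $e$ and $e'$ are high in $B\cup\{e,e'\}$. By \eqref{eq:W} and Lemma~\ref{lem:connected}, they lie in one component of $X_{ij}^{\cY}$. So do $K$ and $K'$, and Step 1 gives the path.

\smallskip\noindent
\emph{Step 3. Let $\cC$ be a component of $H_1\cup\cdots\cup H_m$ in which all $m$ labels occur. Then there are $t_1,\ldots,t_m\in k$ with sum zero such that $\phi_i(K)=t_i$ whenever $K\in\cC$ and $i\in L(K)$.}

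For $\cY\subseteq\cC$, put $L(\cY):=\bigcup_{K\in\cY}L(K)$ and $\cY^i:=\{K\in\cY\mid i\in L(K)\}$. Call $\cY$ a \emph{cluster} if $\cY^i$ is connected in $H_i$ for every $i\in L(\cY)$, and some $K\in\cY$, called a \emph{leader}, has $L(K)=L(\cY)$. Singletons are clusters. Partition $\cC$ into as few clusters as possible.

Suppose that two of these clusters $\cY,\cZ$, with leaders $K,K'$, are joined by an edge. Let $L_0\subseteq L(\cY)\cap L(\cZ)$ be the non-empty set of those $r$ for which an edge of $H_r$ joins them. If $L_0=L(\cY)$, then $\cY\cup\cZ$ is a cluster with leader $K'$, contrary to minimality. Thus $L(\cY)\setminus L_0$ is non-empty, and so is $L(\cZ)\setminus L_0$.

Take any $i\in L(\cY)\setminus L_0$, $j\in L(\cZ)\setminus L_0$ and $r\in L_0$. If $i\neq j$, then Step 2, applied to $\cY^r\cup\cZ^r$, gives an $(H_i\cup H_j)$-path from $K$ to $K'$ inside this set. This is impossible because $i,j\notin L_0$. Therefore
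\[
L(\cY)=L(\cZ)=L_0\cup\{j\}\quad\text{for a single }j.
\]
As $\cC$ is connected, every cluster in the partition has all $m$ labels. Each $\phi_i$ is constant along the edges of $H_i$, so it is constant on $\cY^i$, and $\phi_i(K)=\phi_i(K')$ for $i\in L_0$. The relation $\sum_i\phi_i=0$ gives the same equality for the one remaining label. Hence each $\phi_i$ takes one value $t_i$ on all leaders, and these values are as required.

\smallskip\noindent
\emph{Step 4. Construction of the $\phi_{ij}$.}

By \eqref{eq:cap}, it suffices to find $\phi_{ij}$ in $\Phi_i\cap\Phi_j$. Multiplication by the indicator function of a component $\cC$ of $\bigcup_iH_i$ preserves every $\Phi_i$. So we may assume that all $\phi_i$ are supported on one such $\cC$. They are then supported on $\cC^+:=\{K\in\cC\mid K\cap N=\emptyset\}$. Note that the indicator function $\delta_K$ belongs to $\Phi_i$ if $K\in\cC^+$ and $i\notin L(K)$.

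If some label $j$ does not occur in $\cC$, then every $\phi_i$ lies in $\Phi_j$. We take $\phi_{ij}=-\phi_{ji}=\phi_i$ for $i\neq j$, and set the other terms to zero.

Otherwise take $t_i$ from Step 3, and let $\omega$ be the indicator function of $\cC^+$. The function $\phi_i':=\phi_i-t_i\omega$ is supported on $\{K\in\cC^+\mid i\notin L(K)\}$. In particular $\phi_i'\in\Phi_i$, so $\omega\in\Phi_i$ whenever $t_i\neq0$. We have an equality of $m$-tuples
\[
(\phi_i)_i=(t_i\omega)_i+\sum_{K\in\cC^+}\bigl(\phi_i'(K)\,\delta_K\bigr)_i.
\]
Each tuple on the right has the form $(\tau_i\xi)_i$, where $\sum_i\tau_i=0$ and $\xi\in\Phi_i$ whenever $\tau_i\neq0$. For a non-zero tuple of this form, fix $j$ with $\tau_j\neq0$ and take $\phi_{ij}=-\phi_{ji}=\tau_i\xi$ for $i\neq j$, with the other terms zero. Adding these solutions completes the proof.
\end{proof}

\subsection{Proof of sufficiency}\label{subsec:suff}
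We first construct a left approximation of $M$ by interval modules.

For $B\subseteq A$, consider the downsets $D$ such that $U_D$ has a component $K\subseteq T$ with $K\cap A=B$. This component is necessarily $B^{\up}_D$. If such downsets exist, their union $D(B)$ is again one of them, because any two comparable elements of $U_{D(B)}$ lie in a single $U_D$. The indicator function of $B^{\up}_{D(B)}$ gives an epimorphism from $M$ onto the interval module of $f(B)^{\up}\cap D(B)$. By Lemma~\ref{lem:lan}, any morphism from $M$ to an interval module is a linear combination of indicator functions of components. Each of these is a restriction of one of the functions just constructed, so it factors through the corresponding epimorphism.

Thus there is a morphism
\[
\eta=(\eta_\lambda)_{\lambda\in\Lambda}\colon M\longrightarrow V:=\bigoplus_{\lambda\in\Lambda}\I_{S_\lambda},
\]
with $\Lambda$ finite and all intervals $S_\lambda$ finitely generated, through which every morphism from $M$ to any interval module factors. Choose it with $|\Lambda|$ minimal. We will show that $\eta$ is an isomorphism.

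For a finitely generated interval $S\subseteq Q$, put $\Lambda(S):=\{\lambda\mid S\trianglelefteq S_\lambda\}$ and define
\[
v_S(\alpha):=\sum_{\lambda\in\Lambda(S)}\alpha_\lambda\,\eta_\lambda|_{U(S)}\qquad\text{for }\alpha\in k^{\Lambda(S)}.
\]

\begin{lemma}\label{lem:independent}
The linear map $v_S$ is injective for every $S$.
\end{lemma}

\begin{proof}
Call $S$ \emph{dependent} if $v_S$ is not injective. We start with an observation about finitely generated intervals $S\trianglelefteq S'$:
\begin{equation}\label{eq:propagate}
\text{a locally constant function on $U_{(S')^{\dn}}$ that vanishes on $U(S)$ vanishes on $U(S')$.}
\end{equation}
Indeed, if $K'\subseteq U$ is $S'$-full, then $(K')^{\up}$ contains an $S$-full set $K$ by Lemma~\ref{lem:full}, and $K\cup K'$ is connected.

Suppose that $v_S(\alpha)=0$ with $\alpha\neq0$. Take the largest set that is a downset of every $S_\lambda$ with $\alpha_\lambda\neq0$, and let $S^*$ be its component containing $S$. By \eqref{eq:propagate}, $S^*$ is dependent. Only finitely many intervals arise as $S^*$, since $\Lambda$ is finite and the $S_\lambda$ are finitely generated. We may therefore assume that $S$ is maximal under inclusion among the dependent intervals. Keep $\alpha\neq0$ with $v_S(\alpha)=0$.

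\smallskip\noindent
\emph{Step 1. If $\alpha_\mu\neq0$, then $S_\mu\neq S$.}

Suppose that $S_\mu=S$. Let $\pi_\lambda\colon\I_{S_\lambda}\to\I_S$ be the canonical projections for $\lambda\in\Lambda(S)$. The morphism $\psi=\sum\alpha_\lambda\pi_\lambda\eta_\lambda$ vanishes on $U(S)$, so it is a linear combination of indicator functions of components that are not $S$-full. Each of these factors as $M\to\I_{S'}\hookrightarrow\I_S$ with an interval $S'\subsetneq S$. Factor the first arrow through $\eta$. The resulting composite $\I_{S_\mu}\to\I_{S'}\hookrightarrow\I_S$ is a non-invertible endomorphism, hence zero. Thus $\psi$ factors through $(\eta_\lambda)_{\lambda\neq\mu}$, and so does $\eta_\mu$. This contradicts the minimality of $|\Lambda|$.

\smallskip
Each $S_\lambda$ with $\alpha_\lambda\neq0$ is now a connected set having $S$ as a proper downset, so it meets $S^{\up}\setminus S$. Choose $z_1,\ldots,z_m\in S^{\up}\setminus S$, with $m$ minimal, such that each of these $S_\lambda$ contains some $z_i$. No two of the $z_i$ have a common lower bound in $S^{\up}\setminus S$, since by convexity it could replace both. We use the notation of Section~\ref{subsec:relations}, and put $\Lambda_i:=\{\lambda\in\Lambda(S)\mid z_i\in S_\lambda\}$. For $\lambda\in\Lambda_i$ we have $D_i\subseteq S_\lambda^{\dn}$ and $S_\lambda\cap S^-=\emptyset$. Hence $v_S(k^{\Lambda_i})\subseteq\Phi_i$.

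\smallskip\noindent
\emph{Step 2. The map $v_S$ is injective on $k^{\Lambda_i}$.}

Suppose that $0\neq\beta\in k^{\Lambda_i}$ and $v_S(\beta)=0$. For $\lambda\in\Lambda_i$, the set $S'_\lambda:=S_\lambda\cap D_i$ is an interval containing $z_i$, with $S\trianglelefteq S'_\lambda\trianglelefteq S_\lambda$. Let $S'$ be maximal among the $S'_\lambda$ with $\beta_\lambda\neq0$. By \eqref{eq:propagate}, $\sum\beta_\lambda\eta_\lambda$ vanishes on $U(S')$. If a term $\beta_\lambda\eta_\lambda$ is non-zero on an $S'$-full set $K$, then $f(K)\subseteq S_\lambda$. Convexity gives $S'\subseteq S'_\lambda$, and so $S'=S'_\lambda$. Therefore the restriction of $\beta$ to $\{\lambda\in\Lambda_i\mid S'_\lambda=S'\}$ is a non-zero element of $\ker v_{S'}$. This contradicts the maximality of $S$.

\smallskip\noindent
\emph{Step 3. We have $\Phi_{ij}\subseteq v_S(k^{\Lambda_i\cap\Lambda_j})$ for $i\neq j$.}

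Any morphism $M\to\I_{S_{ij}}$ has the form $\sum\theta_\lambda\eta_\lambda$ with $\theta_\lambda\colon\I_{S_\lambda}\to\I_{S_{ij}}$. Suppose that $\theta_\lambda\eta_\lambda$ is non-zero on an $S$-full set. Then the image of $\theta_\lambda$ is non-zero at every point of $S\cup\{z_i,z_j\}$. So $z_i,z_j\in S_\lambda$, and the composite $\I_{S_\lambda}\to\I_{S_{ij}}\to\I_S$ is an epimorphism. It follows that $\lambda\in\Lambda_i\cap\Lambda_j$ and that $\theta_\lambda\eta_\lambda$ agrees on $U(S)$ with a scalar multiple of $\eta_\lambda$.

\smallskip
To finish, write $\alpha=\sum_i\alpha^i$ with $\alpha^i\in k^{\Lambda_i}$, and apply Proposition~\ref{prop:relations} to $\phi_i=v_S(\alpha^i)$. By Step 3, we can write $\phi_{ij}=v_S(\alpha^{ij})$ with $\alpha^{ij}=-\alpha^{ji}\in k^{\Lambda_i\cap\Lambda_j}$. Step 2 gives $\alpha^i=\sum_{j\neq i}\alpha^{ij}$. Summing over $i$ yields $\alpha=0$, a contradiction.
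\end{proof}

\begin{proof}[Proof of {\rm (a)}$\Rightarrow${\rm (b)} in Theorem~\ref{thm:main}]
Fix $x\in Q$. Every linear form on $M(x)$ extends to a morphism $M\to\I_{x^{\dn}}$, which factors through $\eta$. Thus $\eta(x)$ is injective.

Let $S$ range over the finitely generated intervals with maximum $x$. We have $\lambda\in\Lambda(S)$ exactly when $S_\lambda\cap x^{\dn}=S$, so $\dim V(x)=\sum_S|\Lambda(S)|$. Let $n_S$ be the number of components $K\subseteq T$ of $U_{x^{\dn}}$ with $f(K)^{\up}\cap x^{\dn}=S$. Lemma~\ref{lem:lan} gives $\dim M(x)=\sum_Sn_S$.

If $\lambda\in\Lambda(S)$ and $\eta_\lambda$ is non-zero on an $S$-full set, then the component of $U_{x^{\dn}}$ containing this set lies in $T_S$, and is counted by $n_S$. Hence the image of $v_S$ has dimension at most $n_S$, and Lemma~\ref{lem:independent} gives $|\Lambda(S)|\leq n_S$. Therefore $\dim V(x)\leq\dim M(x)$, and $\eta(x)$ is an isomorphism.
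\end{proof}

\subsection{Application to interval resolutions}
For a full subposet $Q\subseteq P$, the induction functor $\Ind_Q$ is the left Kan extension along the inclusion. It is fully faithful and preserves finite presentability. We allow $Q$ to be an interior system of $Q^{\up}$ rather than of $P$, in order to include the subgrids of \cite{BDHS}.

\begin{theorem}\label{thm:ind}
Let $P$ be any poset, and let $Q\subseteq P$ be an interior system of $Q^{\up}$. If it satisfies the fence condition, then the following hold for $M\in\fprep Q$.
\begin{enumerate}[\rm (a)]
\item If $\varphi$ is an interval cover of $M$, then $\Ind_Q\varphi$ is an interval cover of $\Ind_QM$.
\item If $\varphi_\bullet$ is an interval resolution of $M$, then $\Ind_Q\varphi_\bullet$ is an interval resolution of $\Ind_QM$, and $\intresdim M=\intresdim\Ind_QM$.
\item If all objects of $\fprep Q$ have interval resolutions, then
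\[
\intresgldim Q=\sup_{M\in\fprep Q}\intresdim\Ind_QM.
\]
\end{enumerate}
Conversely, assume that all objects of $\fprep Q$ have interval covers, and that $a^{\up}\cap b^{\up}$ is finitely generated for all $a,b\in Q^{\up}$. If {\rm (a)} holds for all $M$, then the fence condition holds.
\end{theorem}

The assumptions of the converse hold when $Q$ is finite and $P$ is finite or an upper-semilattice.

\begin{proof}
Let $f\colon Q^{\up}\to Q$ be the floor function. Then $\Ind_Q$ is $f^*$ followed by extension by zero. It is therefore exact, and it sends $\mathscr{I}_Q$ into $\mathscr{I}_P$ because inverse images of convex sets are convex.

Let $\I_T\in\mathscr{I}_P$ be an interval module. Every morphism $\I_T\to\Ind_QM$ vanishes on the submodule generated at $(\min T)\setminus Q^{\up}$. The quotient by this submodule is $\I_{T'}$ for a convex subset $T'\subseteq Q^{\up}$. It is finitely presentable over $P$, and hence over the upset $Q^{\up}$. We obtain a natural isomorphism
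\begin{equation}\label{eq:adj}
\Hom_P(\I_T,\Ind_Q(-))\cong\Hom_Q(\Lan_f\I_{T'},-).
\end{equation}
Theorem~\ref{thm:main}, applied to the components of $T'$, gives $\Lan_f\I_{T'}\in\mathscr{I}_Q$. Thus $\Ind_Q$ preserves interval approximations. Being fully faithful, it also preserves right minimality. This proves (a). Exactness and faithfulness give (b), and (c) follows.

For the converse, let $T=B^{\up}\setminus J^{\up}\subseteq Q^{\up}$ be as in (b$'$). The module $\I_T$ has generators indexed by $B$, and relations at the elements of $J$ and at generators of the sets $a^{\up}\cap b^{\up}$ for $a,b\in B$. So it is finitely presentable, and $M=\Lan_f\I_T$ has an interval cover $V\to M$. By (a) and \eqref{eq:adj}, $\id_M$ lifts to $V$. Hence $M$ is interval-decomposable. Proposition~\ref{prop:nec} now gives (F).
\end{proof}

For finite posets, being an interior system is also necessary in the following sense.

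\begin{corollary}
Let $Q$ be a connected full subposet of a finite poset $P$. Then $\Ind_Q$ is exact and preserves interval covers if and only if $Q$ is an interior system of $Q^{\up}$ satisfying the fence condition. If $Q$ has a maximum, the same equivalence holds without the requirement of exactness.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:ind}, it remains to deduce from the assumptions on $\Ind_Q$ that $Q_a:=Q\cap a^{\dn}$ has a maximum for each $a\in Q^{\up}$. For a connected upset $W$ of $Q$, the module $\Ind_Q\I_W$ is interval-decomposable and indecomposable. By Lemma~\ref{lem:lan}(1), $W\cap Q_a$ is therefore connected or empty. In particular $Q_a$ is connected.

The dual of $(\Ind_QM)(a)$ is $\Hom_Q(M,\I_{Q_a})$. If $\Ind_Q$ is exact, then $\I_{Q_a}$ is an indecomposable injective, so $Q_a$ has a maximum. If instead $Q$ has a maximum, then distinct maximal elements $x,y$ of $Q_a$ would generate a connected upset $W$ of $Q$ with $W\cap Q_a=\{x,y\}$, which is impossible.
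\end{proof}

We do not classify the full subposets for which induction preserves interval covers without being exact.

\section{Comparing the fence condition with alignment}

Throughout this section, $R=\{p,q,y,w\}$ is the poset with $p,q<y<w$ from Example~\ref{ex:fence}(4).

\subsection{Products}

\begin{proposition}\label{prop:product}
For an interior system $Q$ of a connected poset $P$, the following are equivalent.
\begin{enumerate}[\rm (a)]
\item $Q$ is aligned.
\item $Q\times R'\subseteq P\times R'$ satisfies {\rm (F)} for every poset $R'$.
\item $Q\times R\subseteq P\times R$ satisfies {\rm (F)}.
\end{enumerate}
\end{proposition}

\begin{proof}
If $Q$ is aligned, then so is $Q\times R'$. Thus (a)$\Rightarrow$(b)$\Rightarrow$(c). Assume (c), and let $a,b\in P$ have floors at most $x\in Q$. Choose a finite connected $B\subseteq P$ containing $a$ and $b$. The set
\[
C=\{(a,p),(b,q)\}\cup(B\times\{w\})
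\]
is connected, and $(a,p)$ and $(b,q)$ are low in it. For $D=(x,y)^{\dn}$, they are the only elements of $C_D$. By Lemma~\ref{lem:connected} they are adjacent in $\Delta_D$. Hence $a$ and $b$ have an upper bound with floor at most $x$.
\end{proof}

\subsection{Complexity}
We use the following result; see \cite{Bie} and \cite{LLMT}. Given a graph $G$ and two non-adjacent vertices $u,v$ of degree two, it is NP-complete to decide whether $G$ has an induced cycle through $u$ and $v$.

\begin{proposition}\label{prop:conp}
Given a finite poset $P$ containing $R$ as an interior system, it is coNP-complete to decide whether $\Ind_R$ preserves interval covers.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:ind}, the question is whether (F) holds. A violating pair $(C,D)$ can be verified in polynomial time, so the problem is in coNP.

Given $(G,u,v)$ as above, let $H=G-\{u,v\}$, and let $N_u,N_v$ be the neighborhoods of $u,v$. Let $P$ consist of $R$, the vertices and edges of $H$, and new elements $p_s,q_s$ for $s\in N_u$. Its order is generated by that of $R$ and the following relations:
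\begin{itemize}
\item each vertex of $H$ lies above $y$ and below the edges incident with it;
\item $p<p_s<s$ and $q<q_s<s$ for $s\in N_u$;
\item $t<w$ for $t\in N_v$.
\end{itemize}
Then $R$ is an interior system. Its floor function $f$ sends $p_s$ to $p$, $q_s$ to $q$, and all vertices and edges of $H$ to $y$. We show that (F) fails exactly when the induced cycle exists.

An induced cycle through $u,v$ gives two disjoint paths in $H$, from $s,s'\in N_u$ to $t,t'\in N_v$ respectively, with no edge between them. The vertices and edges of these paths, together with $p_s,q_{s'},w$, form a connected set. It contains a fence from $p_s$ to $q_{s'}$, whose ends are low. In $P\setminus\{w\}$, the upset generated by $p_s$ and the first path is disjoint from the upset generated by $q_{s'}$ and the second path. So this fence violates (F) for $D=y^{\dn}$.

Conversely, let $(C,D)$ violate (F). Then $C\nsubseteq f^{-1}(D)$, so $w\notin D$. A high end would have image $y$, forcing $f(C)\subseteq y^{\dn}\subseteq D$. Thus both ends are low, and their images are $p$ and $q$. It follows that $D=y^{\dn}$ and $w\in C$. The two parts of $C\setminus\{w\}$ generate disjoint connected upsets of $P\setminus\{w\}$.

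Each of these upsets contains a vertex of $N_u$, above the end of $C$, and a vertex of $N_v$, above the neighbor of $w$ in $C$. Neither meets $R$, since it would then contain every vertex of $H$. Hence their vertex sets induce disjoint connected subgraphs of $H$. No edge joins the two subgraphs, since it would lie in both upsets. A shortest path from $N_u$ to $N_v$ in each subgraph, together with $u$ and $v$, gives an induced cycle.
\end{proof}

\end{document}
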